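\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{thmP}{Pop's theorem}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short proof of the Pop--Zalesskii theorem on\\ prosoluble subgroups of free profinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a prosoluble subgroup of a free profinite product is conjugate into a factor, or meets all conjugates of the factors in pro-$p$ groups for a single prime $p$, or is a Frobenius group $\widehat\Z_\pi\rtimes C$. We then recover the descriptions of finitely generated prosoluble subgroups and of relatively projective prosoluble groups.
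\end{abstract}

\section{Introduction}

By the Kurosh theorem, a subgroup of a free product is again a free product. For profinite groups this remains true of open subgroups, but it fails for closed ones, which therefore have to be examined class by class. Jarden \cite{J} and Pop \cite{P}, led by questions on absolute Galois groups, took up the prosoluble ones. Pop obtained the following restriction.

\begin{thmP}
Let $H$ be a prosoluble subgroup of a free profinite product. Then the intersections of $H$ with the conjugates of the factors are all pro-$p$ for one prime $p$, or the non-trivial ones are finite and conjugate in $H$, or one of them is $H$.
\end{thmP}

Write $\widehat\Z_\pi=\prod_{r\in\pi}\Z_r$ for a non-empty set of primes $\pi$. We call $\widehat\Z_\pi\rtimes C$ a \emph{profinite Frobenius group} if $C\ne1$ is finite cyclic, $|C|$ divides $r-1$ for all $r\in\pi$, and $[c,z]\neq1$ for all non-trivial $c\in C$ and $z\in\widehat\Z_\pi$. Guralnick and Haran \cite{GH} embedded these groups in free profinite products, so Pop's second alternative does occur. Zalesskii \cite[Theorem 1.1]{Z} showed that it contributes no other groups. Our objective is a short proof of his theorem, in a form that includes Pop's.

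\begin{theo}\label{main}
Let $G=\coprod_{t\in T}G_t$ be a free profinite product over a profinite space $T$, and let $H$ be a prosoluble subgroup of $G$ lying in no conjugate of a factor. Suppose there is no prime $p$ such that all the groups $H\cap G_t^g$, $t\in T$, $g\in G$, are pro-$p$. Then $H=\widehat\Z_\pi\rtimes C$ is a profinite Frobenius group, and the non-trivial groups $H\cap G_t^g$ are exactly the $H$-conjugates of $C$.
\end{theo}

The proof in \cite{Z}, which is the only one we know of, starts from Pop's theorem. It shows that $H$ is soluble, using the Herfort--Ribes theorem on fixed points in free pro-$p$ groups \cite{HR} and Thompson's theorem on Frobenius kernels. It then invokes the classification of soluble subgroups of free profinite products \cite[Corollary 7.1.8]{R}. We use none of these four results. We need the Kurosh theorem for open subgroups, the approximation of $G$ by free products of finitely many finite groups, Galois' theorem on soluble primitive groups, and Shapiro's lemma.

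The argument has two steps. Two intersections that belong to different $H$-orbits cannot involve different primes. Applied to open subgroups of $H$, this shows that $H=K\rtimes C$, where $K$ is projective and $C$ acts without fixed points on the finite quotients $K/N$. A computation of one first cohomology group then shows that $K$ is procyclic. The lemmas of the first step are known in substance from \cite{H,J,P}, and we prove them in full. The main new ingredient is the computation, Lemma \ref{cyclic}.

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. In Sections 4 and 5 we deduce the two descriptions that rest on it, \cite[Theorems 1.4 and 1.5]{Z}. The first needs a small correction, explained in Remark \ref{correction}. We write $\amalg^s$ for the free prosoluble product and $d$ for the minimal number of generators.

\begin{theo}\label{fg}
Suppose $G=\coprod_{t\in T}G_t$ has at least two non-trivial factors and is not the free product of two groups of order $2$. A finitely generated prosoluble group $H$ embeds in $G$ if and only if one of the following holds:
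\begin{enumerate}
\item[(i)] $H$ embeds in $H_1\amalg^s\cdots\amalg^sH_n\amalg^sF_s$, where $F_s$ is free prosoluble of finite rank, the $H_i$ are pro-$p$ subgroups of factors of $G$ for one prime $p$, and $\sum d(H_i)\le d(H)$;
\item[(ii)] $H$ is a profinite Frobenius group $\widehat\Z_\pi\rtimes C$, and $C$ embeds in a factor of $G$;
\item[(iii)] $H$ embeds in a factor of $G$.
\end{enumerate}
\end{theo}

\begin{theo}\label{relproj}
Let $H$ be a prosoluble group and $\G$ a continuous family of subgroups closed under conjugation. Then $H$ is projective relative to $\G$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] all members of $\G$ are pro-$p$ for one prime $p$, and $H$ is $\mathcal S$-projective relative to $\G$;
\item[(ii)] $H=\widehat\Z_\pi\rtimes C$ is a profinite Frobenius group, $C\in\G$, and every member of $\G$ lies in a conjugate of $C$;
\item[(iii)] $H\in\G$.
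\end{enumerate}
\end{theo}

For later work on pro-$\mathcal C$ subgroups see Lopes and Zalesskii \cite{LZ}, and for embeddings without countability assumptions see Lopes \cite{L}.

Throughout, subgroups are closed, homomorphisms are continuous, generation is topological, and groups act on the right.

\section{Fixed point free automorphisms of projective groups}

In this section $K$ is a projective profinite group on which a group $D=\langle c\rangle$ of prime order $l$ acts. We assume that $K$ has a base of neighbourhoods of $1$ consisting of open normal $D$-invariant subgroups $N$ such that
\begin{equation}\label{fpf}
c\text{ fixes no non-trivial element of }K/N.
\end{equation}
Then $|K/N|\equiv1\pmod l$, so $l$ does not divide the order of $K$. Also, the map $k\mapsto k^{-1}k^c$ is injective on $K/N$, so it permutes each $D$-invariant subgroup of $K/N$. Hence
\begin{equation}\label{comm}
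W=[W,D]\quad\text{for every open $D$-invariant subgroup $W$ of $K$.}
\end{equation}

\begin{lemma}\label{cyclic}
Let $N\trianglelefteq W$ be open $D$-invariant subgroups of $K$ such that $V=W/N$ is a non-trivial elementary abelian $r$-group. Then $|V|=r$.
\end{lemma}

\begin{proof}
Put $E=W\rtimes D$. Since $W$ is projective of index $l\neq r$, the functor $H^2(E,-)$ vanishes on finite $\F_rE$-modules. So $H^1(E,-)$ preserves surjections between them.

The group $E$ acts on the set $V$ by affine maps, $W$ by translations and $D$ linearly. The action is transitive, and the stabilizer of $0$ is $ND$. By Shapiro's lemma, the permutation module $\F_r[V]$ satisfies
\[
H^1(E,\F_r[V])=\Hom(ND,\F_r)=0,
\]
because a homomorphism $ND\to\F_r$ kills $D$ and hence kills $N=[N,D]$.

Extend the affine action on $\{1\}\times V$ to a linear action on $M=\F_r\oplus V$. Then $[v]\mapsto(1,v)$ maps $\F_r[V]$ onto $M$, so $H^1(E,M)=0$. The exact sequence $0\to V\to M\to\F_r\to0$, in which $W$ acts trivially on $V$, now gives a surjection
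\[
\F_r=H^0(E,\F_r)\longrightarrow H^1(E,V)=\Hom_D(W,V).
\]
The last space contains $\End_D(V)$. Thus only scalars commute with $c$ on $V$. In particular $c$ is a scalar. But then every endomorphism of $V$ commutes with $c$, and so $\dim V=1$.
\end{proof}

\begin{prop}\label{procyclic}
If $K$ is prosoluble, then it is procyclic.
\end{prop}

\begin{proof}
Let $Q=K/N$ with $N$ as in \eqref{fpf}. Apply Lemma \ref{cyclic}, for all primes $r$, with $W=K$ and with $W$ the preimage of $Q'$. It shows that $Q/Q'$ and $Q'/Q''$ are cyclic. The automorphism group of $Q'/Q''$ is then abelian, so $Q=[Q,D]$ centralizes $Q'/Q''$. Therefore $Q/Q''$ is cyclic modulo its centre, hence abelian. Thus $Q'=Q''$. As $Q$ is soluble, $Q'=1$ and $Q$ is cyclic.
\end{proof}

For pro-$p$ groups the proposition also follows from the much finer results of Herfort and Ribes \cite{HR} and Semmen \cite{S}. The step from $Q/Q'$ and $Q'/Q''$ to $Q$ is modelled on the classical treatment of finite groups with cyclic Sylow subgroups.

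\section{Subgroups of free profinite products}

Let $G=\coprod_{t\in T}G_t$ act on the disjoint union $X=\bigsqcup_{t\in T}G_t\backslash G$. For a subgroup $L\le G$, the stabilizer $L_x$ of the point $x=G_tg$ is $L\cap G_t^g$. We use two standard facts.

\begin{enumerate}
\item[(A)] \cite[Theorem 5.3.4]{R} One can write $T=\varprojlim T_j$ and $G=\varprojlim G^{(j)}$, where $T_j$ is finite and $G^{(j)}=\coprod_{\tau\in T_j}G^{(j)}_\tau$ has finite factors. The transition maps send factors into the corresponding factors, and $G_t=\varprojlim G^{(j)}_{t_j}$ for $t=(t_j)$.
\item[(B)] \cite[Theorem 9.1.9]{RZ} If $T$ is finite and $U$ is open in $G$, then $U$ is the free profinite product of a free profinite group and of stabilizers $U_z$, with one point $z$ from each $U$-orbit in $X$. The free group has rank $1+(|T|-1)[G:U]-|X/U|$.
\end{enumerate}

The first lemma is a form of Haran's subgroup theorem \cite{H}.

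\begin{lemma}\label{lift}
Let $L\le G$, let $B\to A$ be an epimorphism of finite groups, and let $\varphi:L\to A$ be a homomorphism that lifts to $B$ on every $L_x$. Then $\varphi$ has a lift $\gamma:L\to B$. Given lifts $\gamma_i:L_{x_i}\to B$ at finitely many points $x_i$ in distinct $L$-orbits, we can choose $\gamma$ conjugate to $\gamma_i$ on each $L_{x_i}$. In particular:
\begin{enumerate}
\item[(a)] a homomorphism from $L$ to a finite group can be prescribed, up to conjugacy, on the stabilizers of finitely many points in distinct $L$-orbits;
\item[(b)] if $L$ acts freely on $X$, then $L$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^{(j)}$ be the coset space of $G^{(j)}$ analogous to $X$, and let $\bar x$ be the image in it of $x\in X$. Consider the directed set of pairs $(j,U)$, where $U$ is an open subgroup of $G^{(j)}$ containing the image of $L$. By (A) and compactness,
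\[
L=\varprojlim U,\qquad L_x=\varprojlim U_{\bar x},\qquad X/L=\varprojlim X^{(j)}/U.
\]
So for all sufficiently large $(j,U)$ the following hold: $\varphi$ comes from compatible homomorphisms $\varphi_U:U\to A$; each $\gamma_i$ comes from a lift of $\varphi_U$ on $U_{\bar x_i}$; and the $\bar x_i$ lie in distinct $U$-orbits. The orbits $zU$ such that $\varphi_U$ does not lift on $U_z$ form an inverse system of finite sets. Its limit is empty by hypothesis, so we may assume that there are no such orbits.

Now lift $\varphi_U$ separately on each factor of the decomposition (B), using a conjugate of the given lift on the factor from the orbit of $\bar x_i$. Composing with $L\to U$ gives $\gamma$. Statement (a) is the case $A=1$, and in (b) the hypothesis on $\varphi$ holds automatically.
\end{proof}

The next two lemmas follow the method of Jarden \cite[Lemmas 1.1--1.3]{J} and Pop \cite{P}; see also \cite[Section 4]{LZ}. We recall Galois' theorem: a finite soluble primitive permutation group has prime power degree, and if the degree is a prime $q$, then the group consists of affine maps of $\F_q$.

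\begin{lemma}\label{finite}
For any primes $p<q$ there is a finite group $S$ with elements $a,b$ of orders $p,q$ such that $\langle a^g,b^h\rangle$ is insoluble for all $g,h\in S$.
\end{lemma}

\begin{proof}
If $q\ge5$, take a $p$-cycle $a$ and a $q$-cycle $b$ in the symmetric group $S_q$. Any conjugates of them generate a transitive group of prime degree, in which the $p$-cycle fixes $q-p\ge2$ points. A non-trivial affine map of $\F_q$ fixes at most one point, so this group is insoluble.

For $(p,q)=(2,3)$, let $S=\mathrm{PGL}_2(9)$ act on the ten points of the projective line. Take $a:z\mapsto\lambda/z$, with $\lambda$ a non-square in $\F_9$, and $b:z\mapsto z+1$. Then $a$ is a product of five disjoint transpositions, and $b$ fixes exactly one point. Replace $a,b$ by arbitrary conjugates, put $R=\langle a,b\rangle$, and let $\omega$ be the fixed point of $b$. The length of the orbit $\omega R$ is even and congruent to $1$ modulo $3$, so it is $4$ or $10$.

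Suppose it is $4$. An element of $S$ with three fixed points is trivial, so $R$ acts faithfully on this orbit, with $a$ a double transposition and $b$ a $3$-cycle. Then $R\cong A_4$ is generated by elements of order $3$. This is impossible, since $a$ is an odd permutation of the ten points.

Hence $R$ is transitive. A block containing $\omega$ is $b$-invariant, so its size divides $10$ and is congruent to $1$ modulo $3$. Thus $R$ is primitive of degree $10$, and therefore insoluble.
\end{proof}

\begin{lemma}\label{primes}
Let $L\le G$ be prosoluble, and let $x,y\in X$ lie in distinct $L$-orbits. If primes $p$ and $q$ divide the orders of $L_x$ and $L_y$ respectively, then $p=q$.
\end{lemma}

\begin{proof}
Suppose $p<q$. Choose a non-trivial $p$-element $u\in L_x$ and a non-trivial $q$-element $v\in L_y$, and replace $L$ by $\langle u,v\rangle$. By Lemma \ref{lift}(a), any epimorphism of $L_x$ onto a finite group extends to a homomorphism of $L$ that kills $v$. So every finite quotient of $L_x$ is generated by the image of $u$, that is, $L_x=\langle u\rangle$. Likewise $L_y=\langle v\rangle$. Now Lemma \ref{lift}(a) gives a homomorphism $L\to S$ sending $u,v$ to conjugates of the elements $a,b$ of Lemma \ref{finite}. Its image is insoluble, a contradiction.
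\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis, there are points $x,y$ and distinct primes $p,q$ dividing the orders of $H_x$ and $H_y$ respectively. By Lemma \ref{primes}, $x$ and $y$ lie in one $H$-orbit. So both primes divide the order of $C=H_x$. Since no prime equals both $p$ and $q$, the same lemma gives
\begin{equation}\label{free}
L_z=1\quad\text{whenever } C\le L\le H\text{ and }z\notin xL.
\end{equation}
For $L=H$, this says that the non-trivial stabilizers in $H$ are the conjugates of $C$. For $L=NC$, with $N$ open and normal in $H$, and $z=xh$, it says that
\begin{equation}\label{malnormal}
NC\cap C^h=1\quad\text{for all }h\in H\setminus NC.
\end{equation}

As $C\neq H$, there are $N$ and $h$ with $h\notin NC$. Then $N\cap C^h=1$, so $C$ is finite. By Lemma \ref{lift}(a) there is a retraction $H\to C$. Let $K\ne1$ be its kernel, so that $H=K\rtimes C$. The group $K$ meets every conjugate of $C$ trivially. So it acts freely on $X$, and it is projective by Lemma \ref{lift}(b).

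Let $N\le K$ be open and normal in $H$, and suppose $[c,k]\in N$ with $1\ne c\in C$ and $k\in K$. Then $1\ne c^k\in NC\cap C^k$, so \eqref{malnormal} gives $k\in NC\cap K=N$. Thus no non-trivial element of $C$ fixes a non-trivial element of any such $K/N$, nor therefore of $K$.

Proposition \ref{procyclic}, applied to an element of $C$ of prime order, shows that $K$ is procyclic. Being projective, $K$ is torsion free, so $K\cong\widehat\Z_\pi$. Finally, for $r\in\pi$ the group $C$ acts faithfully on $K/K^r\cong\Z/r\Z$. Hence $C$ is cyclic of order dividing $r-1$.
\end{proof}

\section{Relatively projective groups}

\begin{df}
A family $\G=\{H_t\}$ of subgroups of $H$, indexed by a profinite space, is \emph{continuous} if $\{t\mid H_t\le U\}$ is open for every open subgroup $U$. Let $\alpha:B\to A$ be an epimorphism of finite groups and $\B$ a family of subgroups of $B$ closed under conjugation. Let $\varphi:H\to A$ be a homomorphism whose restriction to each member of $\G$ lifts into a member of $\B$. We call $H$ \emph{projective relative to $\G$} if every such $\varphi$ has a lift $H\to B$ that sends each member of $\G$ into a member of $\B$. If this is required only for soluble $B$, we say \emph{$\mathcal S$-projective}.
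\end{df}

The next lemma is a Frattini argument of the kind used in \cite[Remark 4.6]{GH}. Its use for free products in Section 5 recovers a theorem of Ersoy and Herfort (see \cite[Section 1]{Z}).

\begin{lemma}\label{frattini}
Let $\alpha:B\to A$ be an epimorphism of profinite groups with $A$ prosoluble, and let $p$ be a prime. There is a prosoluble subgroup $B_0$ with $\alpha(B_0)=A$ such that every pro-$p$ subgroup of $B$ is conjugate into $B_0$ by an element of $\ker\alpha$.
\end{lemma}

\begin{proof}
Fix a Sylow $p$-subgroup $P$ of $B$. By Zorn's lemma there is a subgroup $B_0$ minimal subject to $P\le B_0$ and $\alpha(B_0)=A$. Put $N=B_0\cap\ker\alpha$. The normalizer of $P\cap N$ in $B_0$ contains $P$, and it supplements $N$ by the Frattini argument. So $P\cap N\trianglelefteq B_0$.

Work modulo $P\cap N$. The normalizer of a Sylow subgroup of $N$ again supplements $N$, and so has index prime to $p$. A conjugate of it therefore contains $P$, and by minimality it is all of $B_0$. Thus $N/(P\cap N)$ is pronilpotent and $B_0$ is prosoluble. The last assertion follows from Sylow's theorem and $B=(\ker\alpha)B_0$.
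\end{proof}

\begin{proof}[Proof of Theorem \ref{relproj}]
Suppose $H$ is projective relative to $\G$ and that neither (i) nor (iii) holds. By continuity and compactness, for all sufficiently large finite quotients $\varphi:H\to A$ the subgroups $\Delta=\varphi(\Gamma)$, $\Gamma\in\G$, are proper, and they are not all $p$-groups for any one prime $p$. As in \cite{Z}, form $G=F\amalg\coprod_\Delta\Delta$, with $F$ free of finite rank, and an epimorphism $G\to A$ that is the identity on each $\Delta$. Write $G$ as the limit of a sequence of finite quotients lying over $A$. The factors $\Delta$ embed in all of these, so we can lift $\varphi$ one step at a time. In the limit we get $\gamma:H\to G$ sending each $\Gamma$ into a conjugate of some $\Delta$.

By Theorem \ref{main}, $\gamma(H)$ is a Frobenius group $\widehat\Z_\sigma\rtimes C_1$, and each $\gamma(\Gamma)$ is conjugate into $C_1$. As $F$ is torsion free, $C_1$ lies in a conjugate of some $\Delta$. Hence $A=A'\rtimes C_A$ is a Frobenius group with cyclic kernel $A'\neq1$. Its complement $C_A\cong C_1$ is one of the $\varphi(\Gamma)$ and contains a conjugate of each of them.

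Since $C_A$ acts faithfully on every non-trivial quotient of $A'$, the transition maps between the groups $A/A'$ are isomorphisms. In the limit, $H'$ is procyclic, $H/H'$ is finite cyclic, and every $\Gamma$ meets $H'$ trivially. Some $C\in\G$ is a complement to $H'$, and it acts without fixed points. By compactness, every $\Gamma$ is conjugate into $C$. Each prime $r$ dividing the order of $H'$ divides some $|A'|$, and then $\Z_r$ is a quotient of the corresponding $\gamma(H')=\widehat\Z_\sigma$. So $H'$ is torsion free, and (ii) holds.

Conversely, let $\alpha,\B,\varphi$ be as in the definition. In case (iii) the lift exists by assumption. In case (ii) we use \cite[Theorem 5.1]{GH}: if $E\to\widehat\Z_\pi\rtimes C$ is an epimorphism of profinite groups onto a Frobenius group, then every section over $C$ extends to a section over the whole group. Applied to $B\times_AH\to H$, it extends the given lift on $C$ to $H$, as required.

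In case (i), apply Lemma \ref{frattini} to $\alpha^{-1}(\varphi(H))\to\varphi(H)$. After conjugation by elements of $\ker\alpha$, the given lifts on the members of $\G$ take values in the soluble group $B_0$. Now use $\mathcal S$-projectivity for $B_0\to\varphi(H)$ and the family $\{B_0\cap\Delta\mid\Delta\in\B\}$.
\end{proof}

\section{Finitely generated subgroups}

\begin{lemma}\label{copies}
Let $G=A\amalg B$ with $A,B$ non-trivial and not both of order $2$. For every $n$, the group $G$ contains the free profinite product of $n$ copies of $A$, $n$ copies of $B$ and a free profinite group of rank $n$.
\end{lemma}

\begin{proof}
Choose finite quotients of $A$ and $B$ of orders $a,b\ge2$ with $a+b>4$. The complete bipartite graph whose $A$-vertices have valency $a$ and whose $B$-vertices have valency $b$ has cycle rank $(a-1)(b-1)\ge2$. So it has a finite connected cover of cycle rank at least $2n$. In this cover cut $n$ edges outside a spanning tree, each into two pendant edges. This creates $n$ leaves of each type and leaves the cycle rank at least $n$.

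Let $A$ permute the edges at each $A$-vertex, regularly through its finite quotient or, at a leaf, trivially. Do the same for $B$. Then $G$ is transitive on the edges. In the decomposition (B) of an edge stabilizer, each leaf contributes a conjugate of $A$ or $B$, and the rank of the free factor is the cycle rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
Let $H\le G$. By Theorem \ref{main}, we may assume that all $H_x$ are pro-$p$. Given points $x_1,\dots,x_k$ in distinct $H$-orbits and finite elementary abelian quotients $V_i$ of the $H_{x_i}$, Lemma \ref{lift}(a) maps $H$ onto $\prod V_i$. So only finitely many orbits have non-trivial stabilizers, and representatives $H_1,\dots,H_n$ of these satisfy $\sum d(H_i)\le d(H)$.

Put $E_s=H_1\amalg^s\cdots\amalg^sH_n\amalg^sF_s$, with $F_s$ of rank $d(H)$. Take an epimorphism $\eta:E_s\to H$ that is the identity on each $H_i$. For $N$ open and normal in $E_s$, Lemma \ref{lift} lifts $H\to H/\eta(N)$ to $E_s/N$. Since $H$ is finitely generated, these lifts form an inverse system of non-empty finite sets. An element of its limit is a section of $\eta$, so (i) holds.

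Conversely, split $T$ into two clopen sets, each indexing a non-trivial factor. This gives $G=A\amalg B$ as in Lemma \ref{copies}, with every $G_t$ inside $A$ or $B$ \cite[(1.7)]{M}. Subgroups of distinct factors generate their free profinite product \cite[Theorem 5.5.6]{R}. So $G$ contains $E=H_1\amalg\cdots\amalg H_n\amalg F$ for any subgroups $H_i$ of the $G_t$ and any free profinite group $F$ of finite rank.

Case (iii) is trivial. In case (ii), $H$ embeds in $C\amalg C$ by \cite[Corollary 5.2]{GH}, and hence in $G$. In case (i), apply Lemma \ref{frattini} to the natural epimorphism $E\to E_s$. Send each $H_i$ into the resulting prosoluble subgroup by conjugating with an element of the kernel, and send a basis of $F_s$ to preimages in that subgroup. This defines a section $E_s\to E$, so $H$ embeds in $G$.
\end{proof}

\begin{rem}\label{correction}\normalfont
The arXiv statement of \cite[Theorem 1.4]{Z} has neither the factor $F_s$ nor the restriction on $G$, and both are needed. The free prosoluble group of rank $2$ is projective, so it embeds in $C_2\amalg C_2\amalg C_2$. But it does not embed in the metabelian group $C_2\amalg^sC_2$, which is the largest product that (i) would allow without $F_s$. Also, $C_2\amalg^sC_2\amalg^sC_2$ satisfies (i) for $G=C_2\amalg C_2$, but does not embed in this $G$.
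\end{rem}

\begin{thebibliography}{99}

\bibitem{GH} R. M. Guralnick and D. Haran, \emph{Frobenius subgroups of free profinite products}, Bull. London Math. Soc. 43 (2011); arXiv:1001.3599.

\bibitem{H} D. Haran, \emph{On closed subgroups of free products of profinite groups}, Proc. London Math. Soc. (3) 55 (1987), 266--298.

\bibitem{HR} W. N. Herfort and L. Ribes, \emph{On automorphisms of free pro-$p$-groups. I}, Proc. Amer. Math. Soc. 108 (1990), 287--295.

\bibitem{J} M. Jarden, \emph{Prosolvable subgroups of free products of profinite groups}, Comm. Algebra 22 (1994), 1467--1494.

\bibitem{L} L. C. Lopes, \emph{Embeddings of relatively projective profinite groups}, arXiv:2612.40765.

\bibitem{LZ} L. C. Lopes and P. A. Zalesskii, \emph{Pro-$\mathcal C$ groups acting on profinite trees}, arXiv:2607.23875.

\bibitem{M} O. V. Mel'nikov, \emph{Subgroups and homology of free products of profinite groups}, Math. USSR-Izv. 34 (1990), 97--119.

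\bibitem{P} F. Pop, \emph{On prosolvable subgroups of profinite free products and some applications}, Manuscripta Math. 86 (1995), 125--135.

\bibitem{R} L. Ribes, \emph{Profinite Graphs and Groups}, Springer, 2017.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem{S} D. Semmen, \emph{The Frattini module and $p'$-automorphisms of free pro-$p$ groups}, RIMS K\^oky\^uroku 1267 (2002), 177--188.

\bibitem{Z} P. A. Zalesskii, \emph{Prosoluble subgroups of free profinite products}, arXiv:2312.09315.

\end{thebibliography}

\end{document}
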